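\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\FM}{FM}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}_C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ww}{{\textstyle\bigwedge}}

\begin{document}
\title{Extension spaces and the theta map in arbitrary genus}
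\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a general vector bundle of rank $r-1\geq 2$ and degree $r(g-1)$ on a curve $C$ of genus $g\geq 2$. For $g=2$, Brivio and Favale proved that the theta map embeds $\PP(\Ext^1(F,\OO_C))$ linearly. We show that on every curve this map is given by the complete system of hypersurfaces of degree $g-1$ through the locus of unstable extensions, that this system has dimension $r^g-(r-1)^g-1$, and that the map is birational onto its image. If $g\leq 3$, or if the Jacobian has Picard number one, the unstable extensions are its only base points.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Let $C$ be a smooth, irreducible, complex projective curve of genus $g\geq 2$, with Jacobian $J=\Pic^0(C)$. Fix $r\geq 2$ and $L\in\Pic^{r(g-1)}(C)$. In the moduli space $\SU(r,L)$ of semistable bundles of rank $r$ and determinant $L$, the bundles with a nonzero section form the generalized theta divisor $\Theta_{r,L}$. By \cite{BNR}, its linear system defines the \emph{theta map}
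$$\theta\colon \SU(r,L)\dashrightarrow |\mc M|,\qquad [E]\mapsto \Theta_E=\{\xi\in J\mid h^0(E\otimes\xi)>0\},$$
where the class of the line bundle $\mc M$ is $r$ times the principal polarization.
\vspace{2mm}

\noindent In rank two, $\theta$ is an embedding when $C$ is not hyperelliptic \cite{BV1,vGI}. In higher rank it can have base points \cite{Ra}, and on a hyperelliptic curve it factors through an involution; see the survey \cite{Bea}. It is generically injective for a general curve whose genus is large compared with $r$ \cite{BV2,HH}.
\vspace{2mm}

\noindent One can study $\theta$ along $\Theta_{r,L}$ by means of extensions
$$0\to\OO_C\to E_e\to F\to 0,\qquad e\in\Ext^1(F,\OO_C),$$
where $F$ has rank $r-1$ and determinant $L$. We write $\PP_F=\PP(\Ext^1(F,\OO_C))$, and $\Phi_F\colon\PP_F\dashrightarrow\Theta_{r,L}$ for the classifying map. For $g=2$, Brivio and Favale \cite{BF} showed that the spaces $\PP_F$ are the fibres of a projective bundle which desingularizes $\Theta_{r,L}$, and that $\theta\circ\Phi_F$ is a linear embedding for general $F$. They raised the problem of treating $g\geq 3$. There, unstable extensions appear, and the stability theorem for secant bundles used in their proof was not available.
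\vspace{2mm}

\noindent We describe $\theta\circ\Phi_F$ in every genus and rank, with no coprimality assumption. Call $F$ \emph{admissible} if
$$Z_F=\{\xi\in J\mid h^1(F\otimes\xi)>0\}$$
is finite. With its determinantal scheme structure, $Z_F$ then has length $(r-1)^g$. On every curve and for every $L$, a general $F\in\SU(r-1,L)$ is admissible. For admissible $F$, the unstable extensions form the variety $\Sigma\subset\PP_F$ of $(g-2)$-secant $(g-3)$-planes to the scroll $\PP(F^*)$. Both facts are proved in Section \ref{sec:ext}. Our main result is Theorem \ref{thm:system}:

\begin{thm*}
Let $C$ be any curve of genus $g\geq2$ and let $F$ be admissible. Then $\theta\circ\Phi_F$ is defined by the complete linear system $|\mc I_\Sigma(g-1)|$, which has dimension $r^g-(r-1)^g-1$. The linear span of its image consists of all divisors in $|\mc M|$ containing $Z_F$.
\end{thm*}

\noindent For $g=2$ the variety $\Sigma$ is empty. We thus recover the linear embedding of \cite{BF}, now for every admissible $F$. For $g\geq3$ the map always contracts some linear spaces (Remark \ref{rem:contract}), so it cannot be an embedding on its whole domain. What holds instead is Theorem \ref{thm:bir}:

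\begin{thm*}
Let $r\geq 3$. On every curve of genus $g\geq 2$, and for general $F\in\SU(r-1,L)$, the map $\theta\circ\Phi_F$ is birational onto its image. If $C$ is not hyperelliptic, then for every admissible $F$ it is an embedding outside an explicit closed subset of codimension at least $r-1$.
\end{thm*}

\noindent A central step in \cite{BF} is that, for general $F$, all nontrivial extensions admit a theta divisor. Theorem \ref{thm:base} and Proposition \ref{prop:g3} extend this as follows.

\begin{thm*}
Let $F$ be admissible. If $J$ has Picard number one, or if $g\leq3$, every semistable extension of $F$ by $\OO_C$ admits a theta divisor. In the first case, $\theta$ is a finite morphism on the whole closure of the image of $\Phi_F$.
\end{thm*}

\noindent For $r=2$, the description by hypersurfaces through a secant variety goes back to Bertram \cite{Be}. For secant varieties of curves, the passage from equations to sections on a symmetric product is well established; see \cite{Be,ENP,AP}. Our main observation is that, for admissible $F$, the corresponding bundle on $C^{(g-1)}$ pushes forward to an $M$-regular sheaf, so that a multiplication theorem of Pareschi and Popa \cite{PP} applies. It follows that $\Theta_{E_e}$ determines the maximal minors of many coboundary maps of the extension. These minors give linear equations for $e$.
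\vspace{2mm}

\noindent Two questions are left open. We do not know whether the hypothesis on the Picard number, which holds for a very general curve, can be removed from the last theorem when $g\geq4$. We also do not determine the largest open set on which $\theta\circ\Phi_F$ is an embedding.

\section{Background and standard results}

\noindent Throughout the paper we set
$$n=r-1,\qquad k=g-1,\qquad K=\omega_C.$$
Projective spaces parametrize lines. We often omit the tensor sign when twisting by a line bundle. The class of the principal polarization of $J$ is denoted by $\vartheta$.

\subsection{Theta divisors and Picard complexes}
Fix $x_0\in C$ and let $\mc P$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{x_0\}\times J$. For a vector bundle $G$ on $C$ put $\widehat G=Rp_{J*}(p_C^*G\otimes\mc P)$. This complex is represented, compatibly with base change, by a map of vector bundles $\mc K^0\to\mc K^1$, whose kernel and cokernel at $\xi$ are $H^0(G\xi)$ and $H^1(G\xi)$. By Grothendieck--Riemann--Roch,
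\begin{equation}\label{eq:ch}
\ch(\widehat G)=\chi(G)-\rk(G)\vartheta .
\end{equation}
Let $Z_G\subset J$ be defined by the zeroth Fitting ideal of $\mc H^1(\widehat G)$. Its points are the $\xi$ with $H^1(G\xi)\neq0$. The next lemma is classical; see \cite{Gh}.

\begin{lemma}\label{lem:porteous}
Let $G\neq0$. If $\chi(G)<k$, then $\dim Z_G>0$. If $\chi(G)=k$ and $Z_G$ is finite, its length is $\rk(G)^g$.
\end{lemma}
\begin{proof}
If $\chi(G)<0$, then $Z_G=J$. Otherwise $Z_G$ is a degeneracy locus of expected codimension $c=\chi(G)+1\leq g$. By \eqref{eq:ch} its Porteous class is $(\rk(G)\vartheta)^c/c!\neq0$. So $Z_G$ is nonempty of dimension at least $g-c$, and it has this class if its dimension is $g-c$.
\end{proof}

\noindent If $E$ has rank $r$ and determinant $L$, then $\chi(E)=0$. The determinant of $\mc K^0\to\mc K^1$ is then a section $\theta_E$ of $\mc M=(\det\widehat E)^{-1}$, with zero scheme $Z_E$. The line bundle $\mc M$ has class $r\vartheta$ and depends only on $r$ and $L$. We say that $E$ \emph{admits a theta divisor} if $\theta_E\neq0$. In that case $E$ is semistable, $\theta$ is regular at $[E]$, and $\theta([E])=[\theta_E]$. Where $\theta$ is so defined, $\theta^*\OO(1)$ is the restriction of the ample determinant bundle \cite{BNR}.

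\subsection{The $(g-1)$-symmetric product}\label{sub:sym}
Let $\pi\colon C^k\to C^{(k)}$ be the quotient map and let $\Delta\subset C^k$ be the sum of the diagonals. For a vector bundle $G$ on $C$, let $\lambda(G)$ be the summand of $\pi_*(G^{\boxtimes k})$ on which the symmetric group acts by the sign character. The K\"unneth formula gives $H^0(\lambda(G))=\ww^kH^0(G)$.

Let $A=\Pic^k(C)$, let $u\colon C^{(k)}\to A$ be the Abel map, and let $\Theta\subset A$ be its image. We will use the standard isomorphisms
\begin{equation}\label{eq:can}
u^*\OO_A(\Theta)\simeq\omega_{C^{(k)}}\simeq\lambda(K),\qquad \pi^*\omega_{C^{(k)}}\simeq K^{\boxtimes k}(-\Delta).
\end{equation}
In the last one, the natural actions of the symmetric group on the two sides differ by the sign character. The projection formula therefore gives
\begin{equation}\label{eq:sym}
H^0\big(\lambda(G)\otimes\omega_{C^{(k)}}\big)=\big\{\sigma\in H^0\big(C^k,(KG)^{\boxtimes k}\big)\ \big|\ \sigma\text{ is symmetric and }\sigma|_\Delta=0\big\}.
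\end{equation}

\subsection{$M$-regular sheaves}\label{sub:FM}
We identify $J$ with $\Pic^0(A)$, $\xi\mapsto P_\xi$, through the Poincar\'e bundle on $A\times J$ whose pull-back to $C^k\times J$ is the product of the $k$ pull-backs of $\mc P$. Then $\lambda(G)\otimes u^*P_\xi=\lambda(G\xi)$.

Let $\FM\colon D^b(A)\to D^b(J)$ be the corresponding Fourier--Mukai functor. By \cite{Mu} it is an equivalence, and the kernel of its inverse is the dual Poincar\'e bundle shifted by $[g]$. As $\Theta'$ runs through the translates of $\Theta$, the object $\FM(\OO_A(-\Theta'))[g]$ runs through the line bundles of class $\vartheta$.

A coherent sheaf $\mc F$ on $A$ is \emph{$M$-regular} if the support of $\mc H^i(\FM(\mc F))$ has codimension greater than $i$ for all $i>0$. We need the following case of \cite[Theorem 2.5]{PP}.

\begin{theorem}[Pareschi--Popa]\label{thm:PP}
Let $\mc F$ be $M$-regular and let $U\subset J$ be a nonempty open set. Then the multiplication map
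$$\bigoplus_{\xi\in U}H^0(\mc F\otimes P_\xi)\otimes H^0(\OO_A(\Theta)\otimes P_\xi^{-1})\to H^0(\mc F(\Theta))$$
is surjective.
\end{theorem}

\section{Description of $\PP_F$ and of its unstable locus}\label{sec:ext}

\noindent From now on $F$ is a vector bundle of rank $n$ and determinant $L$, so that $\chi(F)=k$.

\begin{definition}
The bundle $F$ is \emph{admissible} if $Z_F$ is finite.
\end{definition}

\noindent For $r=2$ this is automatic. Part (2) of the next lemma is needed only for hyperelliptic curves. We write $C-C=\{\OO_C(x-y)\mid x,y\in C\}\subset J$.

\begin{lemma}\label{lem:general}
Let $r\geq3$ and let $F\in\SU(n,L)$ be general. Then:
\begin{enumerate}
\item $F$ is admissible;
\item if $g\geq 3$, then $Z_F\cap(C-C)=\emptyset$, and $F\xi$ has a nowhere vanishing section for each $\xi\in Z_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Serre duality, $\xi\in Z_F$ if and only if there is a nonzero map $F\to K\xi^{-1}$. For $b\geq0$ let $\mathfrak E_b$ be the stack of exact sequences of vector bundles
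$$0\to S\to F\to N\to0,\qquad \det F\simeq L,\quad \rk N=1,\quad \deg N=2k-b.$$
The stack of pairs $(S,N)$ with $\det S\otimes N\simeq L$ is irreducible of dimension $k(n-1)^2+k-g$. Over it, $\mathfrak E_b$ is a vector bundle stack of relative dimension $-\chi(N^{-1}S)=2(n-1)k-nb$. Hence $\mathfrak E_b$ is irreducible of dimension $kn^2-g-nb$. The stack of bundles with determinant isomorphic to $L$ has dimension $kn^2-g$.

For stable $F$ only finitely many $b$ can occur. So a general $F$ lies in no such sequence with $b>0$, and in finitely many with $b=0$. This proves (1). Moreover, these finitely many sequences lie in any prescribed nonempty open substack of $\mathfrak E_0$.

On $\mathfrak E_0$ write $N=K\xi^{-1}$. The open condition $\xi\notin C-C$ is nonempty when $g\geq3$. The open condition $H^0(S\xi)=H^1(S\xi)=0$ is nonempty too. Indeed $\det(S\xi)=LK^{-1}\xi^n$, so every bundle of rank $n-1$ and slope $k$ occurs as $S\xi$.

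We may therefore assume that $H^0(F\xi)\to H^0(K)$ is bijective. The evaluation map of $F\xi$ then has rank at least $1$ at every point. Its generic rank is at least $2$: otherwise its image would map isomorphically onto $K$, and $F$ would split. Hence a general section of $F\xi$ vanishes nowhere.
\end{proof}

\noindent \emph{In the rest of the paper $F$ is admissible.} If $G$ is a quotient bundle of $F$, then $Z_G\subset Z_F$. By Lemma \ref{lem:porteous},
\begin{equation}\label{eq:quot}
\chi(G)\geq k\quad\text{for every nonzero quotient bundle $G$ of $F$.}
\end{equation}
In particular $F$ has no nonzero map to a line bundle of degree less than $2k$. Thus
$$V=\Ext^1(F,\OO_C)=H^0(KF)^*$$
has dimension $(2n+1)k$, and $\PP_F=\PP(V)$. For an effective divisor $D$ with $\deg D<2k$, the subspace
$$V_D=\ker\big(\Ext^1(F,\OO_C)\to\Ext^1(F,\OO_C(D))\big)=H^0(KF|_D)^*$$
has dimension $n\deg D$. It consists of the $e$ such that $\OO_C\to\OO_C(D)$ extends to $E_e$. We define
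$$X=\bigcup_{x\in C}\PP(V_x),\qquad \Sigma=\bigcup_{D\in C^{(g-2)}}\PP(V_D).$$
If $g=2$, then $\Sigma=\emptyset$. If $g\geq3$, then $\Sigma$ is the image of a projective bundle over $C^{(g-2)}$. It is therefore the closure of the union of the spans of $g-2$ points of the scroll $X$.

\begin{lemma}\label{lem:destab}
Let $E$ be a vector bundle of rank $r$ with $\chi(E)=0$, and let $p\colon E\to F$ have cokernel of finite length at most $g-2$. If $S\subset E$ is a subbundle with $\chi(S)>0$, then $p|_S$ is injective, with cokernel of finite length at most $g-2$.
\end{lemma}
\begin{proof}
The kernel of $p$ is a line bundle with negative Euler characteristic, so $\chi(p(S))\geq\chi(S)>0$. Hence $\chi(F/p(S))<k$, and the same holds for the quotient of $F/p(S)$ by its torsion. By \eqref{eq:quot} this last quotient is zero. So $F/p(S)$ has finite length less than $k$. Since $S\neq E$, it follows that $\rk S=n$ and that $p|_S$ is injective.
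\end{proof}

\noindent The link between lifting subsheaves and secant varieties is due to Lange and Narasimhan \cite{LN}; for scrolls see \cite{Hi,CH}. For admissible $F$ it takes a simple form.

\begin{proposition}\label{prop:unstable}
Let $e\neq0$. Then $E_e$ fails to be semistable if and only if $[e]\in\Sigma$.
\end{proposition}
\begin{proof}
If $[e]\in\Sigma$, then $E_e$ has a nonzero map to a line bundle of degree $g-2<\mu(E_e)$. Conversely, let $S\subset E_e$ be a subbundle with $\chi(S)>0$. By Lemma \ref{lem:destab}, $E_e/S$ is a line bundle of degree at most $g-2$ and $\OO_C\to E_e/S$ is nonzero. So $e\in V_D$ for some $D$ of degree at most $g-2$.
\end{proof}

\noindent In particular $\Phi_F$ is a morphism on $\PP_F\setminus\Sigma$.

\section{The linear system of $\theta\circ\Phi_F$}

\noindent Let
$$W=H^0(\PP_F,\mc I_\Sigma(k))\subset\Sym^kV^*.$$
For a line bundle $\eta$ on $C$, the extension $e$ has a coboundary map $\delta_\eta(e)\colon H^0(F\eta)\to H^1(\eta)$. Up to a fixed sign, it is given by
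\begin{equation}\label{eq:delta}
\langle\delta_\eta(e)a,b\rangle=e(ab),\qquad a\in H^0(F\eta),\ b\in H^0(K\eta^{-1}).
\end{equation}
It is linear in $e$ and has rank at most $1$ on $X$. So it has rank at most $k-1$ on $\Sigma$, and
\begin{equation}\label{eq:minors}
\text{for every $\eta$, the $k\times k$ minors of $\delta_\eta$ belong to $W$.}
\end{equation}

The extension identifies $(\det\widehat{E_e})^{-1}$ with $\mc M=(\det\widehat F\otimes\det\widehat{\OO_C})^{-1}$. Applying this to the universal extension over $V$, we obtain a polynomial map
$$\psi\colon V\to H^0(J,\mc M),\qquad e\mapsto\theta_{E_e}.$$
Let $J^\circ=J\setminus(Z_F\cup\{0\})$. For $\xi\in J^\circ$ we have $H^0(\xi)=H^1(F\xi)=0$. So $\delta_\xi(e)$ is a $k\times k$ matrix which computes the cohomology of $E_e\xi$, and
\begin{equation}\label{eq:psi}
\psi(e)(\xi)=\det\delta_\xi(e)
\end{equation}
for a suitable basis of the fibre of $\mc M$ at $\xi$, independent of $e$. Evaluations at points of $J^\circ$ span $H^0(\mc M)^*$. Hence the coordinates of $\psi$ and the forms $\det\delta_\xi$, $\xi\in J^\circ$, span the same subspace of $W$. We will show that this subspace is all of $W$.

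\begin{lemma}\label{lem:W}
There is an isomorphism $W\simeq H^0(\lambda(F)\otimes\omega_{C^{(k)}})$. For $\xi\in J^\circ$, it identifies the image of the multiplication map
$$H^0(\lambda(F\xi))\otimes H^0(\lambda(K\xi^{-1}))\to H^0(\lambda(F)\otimes\omega_{C^{(k)}})$$
with $\CC\cdot\det\delta_\xi$.
\end{lemma}
\begin{proof}
A form of degree $k$ on $V$ corresponds to a symmetric $k$-linear form $\sigma$, that is, to a symmetric section of $(KF)^{\boxtimes k}$. By \eqref{eq:sym}, we must show that the form vanishes on $\Sigma$ exactly when $\sigma|_\Delta=0$. For $k=1$ both conditions are empty.

Let $k\geq2$. Vanishing on $\Sigma$ means that $\sigma(e,\dots,e)=0$ for all $e=t_1z_1+\dots+t_{k-1}z_{k-1}$ with $[z_i]\in X$. The coefficient of $t_1^2t_2\cdots t_{k-1}$ then gives
$$\sigma(z_1,z_1,z_2,\dots,z_{k-1})=0\qquad\text{for all }[z_i]\in X.$$
Conversely, this identity implies vanishing on $\Sigma$, since each term in the expansion of $\sigma(e,\dots,e)$ has a repeated argument. Polarizing in $z_1\in V_x$, we see that the identity says that $\sigma$ vanishes where the first two points of $C^k$ coincide. By symmetry this means $\sigma|_\Delta=0$.

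Now let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be bases of $H^0(F\xi)$ and $H^0(K\xi^{-1})$. The product of their antisymmetrizations takes at $(e,\dots,e)$ the value $k!\det(e(a_ib_j))$. The last assertion follows from \eqref{eq:delta}.
\end{proof}

\begin{proposition}\label{prop:Mreg}
The complex $\mc F=Ru_*\lambda(F)$ is an $M$-regular sheaf on $A$. Moreover
$$h^0(\mc F(\Theta))=h^0(\mc I_{Z_F}\otimes\mc M)=r^g-n^g.$$
\end{proposition}
\begin{proof}
Represent $\widehat F$ by $\mc K^0\to\mc K^1$, of ranks $v+k$ and $v$. By the K\"unneth formula, $\FM(\mc F)$ is the antisymmetric part of $\widehat F^{\otimes k}$. This is the complex
\begin{equation}\label{eq:EN}
\ww^k\mc K^0\to\ww^{k-1}\mc K^0\otimes\mc K^1\to\dots\to\Sym^k\mc K^1,
\end{equation}
placed in degrees $0,\dots,k$. Away from $Z_F$ it is exact in positive degrees, so its higher cohomology sheaves have finite length.

The inverse of $\FM$ sends any sheaf to a complex in degrees at most $0$. It sends a sheaf of finite length, placed in degree $i\leq k$, to a complex concentrated in degree $i-g<0$. So $\mc F$ has no cohomology in positive degrees. Being the derived direct image of a sheaf, it is a sheaf. It is $M$-regular because $k<g$.

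Next we dualize \eqref{eq:EN}, using $\ww^{k-i}(\mc K^0)^*\simeq\ww^{v+i}\mc K^0\otimes(\det\mc K^0)^{-1}$. The result is the Eagon--Northcott complex of the ideal of maximal minors of $\mc K^0\to\mc K^1$, twisted by $(\det\widehat F)^{-1}$. Since $Z_F$ has the expected codimension $k+1$, this complex is a resolution \cite[Theorem A2.10]{Ei}. Thus
$$R\mc Hom(\FM(\mc F),\OO_J)\simeq\mc I_{Z_F}\otimes(\det\widehat F)^{-1}.$$

Let $\Theta'$ be a translate of $\Theta$. Put $\mc L'=\FM(\OO_A(-\Theta'))[g]$ and $\mc M'=(\det\widehat F)^{-1}\otimes\mc L'$, a line bundle of class $r\vartheta$. Mukai's equivalence and Serre duality give
$$H^i(\mc I_{Z_F}\otimes\mc M')=\Ext^i(\FM(\mc F),\mc L')=\Ext^{g+i}(\mc F,\OO_A(-\Theta'))=H^{-i}(\mc F(\Theta'))^*.$$
This vanishes for $i>0$. By Lemma \ref{lem:porteous} we obtain
$$h^0(\mc F(\Theta'))=h^0(\mc I_{Z_F}\otimes\mc M')=\chi(\mc M')-\operatorname{length}Z_F=r^g-n^g.$$
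We apply this once with $\Theta'=\Theta$, and once with a translate for which $\mc M'\simeq\mc M$.
\end{proof}

\begin{theorem}\label{thm:system}
Let $g\geq2$, $r\geq2$, and let $F$ be admissible. Then:
\begin{enumerate}
\item the forms $\det\delta_\xi$, $\xi\in J^\circ$, span $W$, so that $\theta\circ\Phi_F$ is defined by the complete linear system $|\mc I_\Sigma(g-1)|$;
\item $\dim W=r^g-(r-1)^g$;
\item the image of $\psi$ spans $H^0(\mc I_{Z_F}\otimes\mc M)$.
\end{enumerate}
In particular, if $g=2$, then $\theta\circ\Phi_F$ is a linear isomorphism of $\PP_F$ onto $|\mc I_{Z_F}\otimes\mc M|$.
\end{theorem}
\begin{proof}
By \eqref{eq:can} and Lemma \ref{lem:W} we have $W\simeq H^0(\mc F(\Theta))$. So (2) follows from Proposition \ref{prop:Mreg}.

We have $H^0(\mc F\otimes P_\xi)=H^0(\lambda(F\xi))$, and sections of $\OO_A(\Theta)\otimes P_\xi^{-1}$ pull back to sections of $\lambda(K\xi^{-1})$. By Lemma \ref{lem:W}, the summand indexed by $\xi\in J^\circ$ in Theorem \ref{thm:PP} maps into $\CC\cdot\det\delta_\xi$. That theorem, with $U=J^\circ$, gives (1).

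The map $\mc H^1(\widehat{E_e})\to\mc H^1(\widehat F)$ is surjective. Comparing Fitting ideals, we get $\psi(e)\in H^0(\mc I_{Z_F}\otimes\mc M)$. By (1), the span of the image of $\psi$ has dimension $\dim W$. Proposition \ref{prop:Mreg} now gives (3).
\end{proof}

\begin{remark}\label{rem:contract}
Let $g\geq3$ and let $[z_1],\dots,[z_k]$ be general points of $X$. By the proof of Lemma \ref{lem:W}, each form in $W$ restricts on $\{\sum t_iz_i\}$ to a multiple of $t_1\cdots t_k$. These multiples are not all zero, since a nonzero $\sigma$ is a nonzero section on $C^k$. So $\theta\circ\Phi_F$ contracts the $(g-2)$-plane spanned by the $[z_i]$ to a point.
\end{remark}

\begin{remark}
Admissibility cannot be replaced by stability. In genus $2$ there are stable bundles of rank $4$ and slope $1$ without theta divisor \cite{Ra,Bea}. By \cite[Section 2]{BF}, each of them is an extension of a stable bundle $F$ by $\OO_C$. For such an $F$ the linear map $\psi$ has a kernel.
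\end{remark}

\section{Base points of the $\theta$ map on $\PP_F$}

\noindent For $\eta\in\Pic^1(C)$ let $\gamma\colon C\to J$ be the map $y\mapsto\eta(-y)$. For a coherent sheaf $\mc G$ on $J$ put $\deg\mc G=\deg\gamma^*\det\mc G$. This does not depend on $\eta$. The class $\vartheta$ has degree $g$, and torsion sheaves have nonnegative degree. Restriction to such curves is the method used in \cite{EL} to prove the stability of Picard bundles.

\begin{lemma}\label{lem:degree}
Let $E$ be semistable of rank $r$ with $\chi(E)=0$. If $E$ has no theta divisor, then $\mc S=\mc H^0(\widehat E)$ has positive rank and $\deg\mc S>-ng$.
\end{lemma}
\begin{proof}
Let $m\geq1$ be the value of $h^0(E\xi)=h^1(E\xi)$ for general $\xi$. Then $\rk\mc S=m$. Represent $\widehat E$ by $\mc K^0\to\mc K^1$, and let
$$\mc T=\ker\big((\mc K^1)^*\to(\mc K^0)^*\big)=\mc H^1(\widehat E)^*.$$
By \eqref{eq:ch},
\begin{equation}\label{eq:degS}
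\deg\mc S=-rg+\deg\mc H^1(\widehat E)\geq-rg-\deg\mc T.
\end{equation}

Choose $\eta$ general. Then $\gamma(C)$ meets the open set where $h^0(E\xi)=m$. It also avoids the locus, of codimension at least two, where the torsion free sheaf $(\mc K^1)^*/\mc T$ is not locally free. So $\gamma^*\mc T$ is the kernel of $\gamma^*(\mc K^1)^*\to\gamma^*(\mc K^0)^*$.

Let $\Delta_C\subset C\times C$ be the diagonal. We have $(1\times\gamma)^*\mc P=p_1^*\eta(-\Delta_C)\otimes p_2^*\OO_C(x_0)$. By relative duality,
$$\gamma^*\mc T=\mc T'(-x_0),\qquad\text{where }\ \mc T'=p_{2*}\big(p_1^*(KE^*\eta^{-1})(\Delta_C)\big).$$
Restriction to $\Delta_C$ gives an exact sequence
$$0\to H^0(KE^*\eta^{-1})\otimes\OO_C\to\mc T'\to E^*\eta^{-1}.$$
We may write $\eta=\xi(y)$ with $\xi$ and $y$ general, so $h^0(KE^*\eta^{-1})<m=\rk\mc T'$. The image of $\mc T'$ is thus a nonzero subsheaf of $E^*\eta^{-1}$, which is semistable of slope $-g$. Hence $\deg\mc T'\leq-g$ and $\deg\mc T\leq-g-m$. Now \eqref{eq:degS} gives $\deg\mc S\geq-ng+m$.
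\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $\mc Q$ be a torsion free quotient of $\mc A=\mc H^0(\widehat F)$ of rank $j\leq g-2$. Then $(\det\mc Q)^{-1}$ is not ample.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Let $j\geq1$ and $\mc N=\det\mc Q$, and suppose that $\mc N^{-1}$ is ample. On $J\setminus Z_F$ the sheaf $\mc A$ is locally free and coincides with $\widehat F$. There the quotient map induces a nonzero map $\mc A^{\otimes j}\to\mc N$.

The object $\mc G=R\mc Hom(\widehat F^{\otimes j},\mc N)$ is represented by a complex of vector bundles in degrees $-j,\dots,0$. The local cohomology of a vector bundle along the finite set $Z_F$ lies in degree $g$. Hence the local hypercohomology of $\mc G$ along $Z_F$ lies in degrees at least $g-j\geq2$. Using Serre duality, we get
$$\Hom_{J\setminus Z_F}(\mc A^{\otimes j},\mc N)=\mathbb H^0(J,\mc G)=\mathbb H^g(J,\widehat F^{\otimes j}\otimes\mc N^{-1})^*.$$
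By the K\"unneth formula, the last hypercohomology group is
$$H^g\big(C^j\times J,\ F^{\boxtimes j}\otimes\mc P_1\otimes\dots\otimes\mc P_j\otimes\mc N^{-1}\big),$$
where the $\mc P_i$ are the pull-backs of $\mc P$. On each fibre of $C^j\times J\to C^j$ this bundle is a direct sum of ample line bundles, so it has no higher direct images on $C^j$. Since $j<g$, the group vanishes. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:base}
Assume that $J$ has Picard number one and that $F$ is admissible. Let $T_F$ be the closure of $\Phi_F(\PP_F\setminus\Sigma)$ in $\SU(r,L)$. Then every point of $T_F$ admits a theta divisor, and $\theta|_{T_F}$ is a finite morphism. In particular, the set of base points of $|\mc I_\Sigma(g-1)|$ is $\Sigma$.
\end{theorem}
\begin{proof}
{\bf Claim.} Every point of $T_F$ is represented by a semistable bundle $E$ with a map $p\colon E\to F$ whose cokernel has finite length at most $g-2$.
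\vspace{1mm}

Choose a discrete valuation ring $R$ and a map $\Spec R\to\PP_F$, with generic point outside $\Sigma$, such that the image of the generic point under $\Phi_F$ specializes to the given point. We obtain a bundle $\mc E$ on $C\times\Spec R$ with a surjection onto the pull-back of $F$.

If the special fibre $\mc E_0$ is not semistable, let $S$ be its maximal destabilizing subbundle, and replace $\mc E$ by $\ker(\mc E\to\mc E_0/S)$. The new special fibre maps onto $S\subset\mc E_0$. By Lemma \ref{lem:destab}, its map to $F$ again has cokernel of length at most $g-2$. By Langton's theorem \cite{La}, finitely many such steps produce a semistable special fibre. This proves the claim.
\vspace{1mm}

Suppose that such an $E$ has no theta divisor. The kernel of $p$ is a line bundle of degree at most $g-2$, so its general twist has no sections. Thus $\mc S=\mc H^0(\widehat E)$ injects into $\mc A$. Let $\mc Q$ be the quotient of $\mc A/\mc S$ by its torsion. The sheaf $\mc A$ has rank $k$ and degree $-ng$, since $\mc H^1(\widehat F)$ has finite support. By Lemma \ref{lem:degree},
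$$\rk\mc Q\leq g-2,\qquad \deg\mc Q\leq-ng-\deg\mc S<0.$$
As $J$ has Picard number one, $(\det\mc Q)^{-1}$ is ample. This contradicts Lemma \ref{lem:vanishing}.

So $\theta$ is a morphism on $T_F$. It is finite because $\theta^*\OO(1)$ is ample. The last assertion follows from Proposition \ref{prop:unstable} and Theorem \ref{thm:system}.
\end{proof}

\noindent In low genus the last assertion holds on every curve. We use Butler's theorem \cite{Bu}: if $G_1$ and $G_2$ are semistable with $\mu(G_1)\geq2g$ and $\mu(G_2)>2g$, then $H^0(G_1)\otimes H^0(G_2)\to H^0(G_1\otimes G_2)$ is surjective. By induction on the Harder--Narasimhan filtration, it suffices that all the semistable factors of $G_2$ have slope greater than $2g$.

\begin{proposition}\label{prop:g3}
If $g\leq3$ and $F$ is admissible, every semistable extension of $F$ by $\OO_C$ admits a theta divisor.
\end{proposition}
\begin{proof}
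For $g=2$ this is contained in Theorem \ref{thm:system}. Let $g=3$. By Lemma \ref{lem:W}, $W$ is the kernel of $\Sym^2H^0(KF)\to H^0(\Sym^2(KF))$. Suppose that $E=E_e$ is semistable and $\psi(e)=0$. By Theorem \ref{thm:system} all of $W$ vanishes at $e$. So there is a linear form $\varphi$ on $H^0(\Sym^2(KF))$ with $\varphi(ab)=e(a)e(b)$ for all $a,b\in H^0(KF)$.

The bundle $KE$ is semistable of slope $6$. By \eqref{eq:quot}, all semistable factors of $KF$ have slope greater than $6$. By Butler's theorem and the vanishing of $H^1(K^2F)$, the maps
$$H^0(KE)\otimes H^0(KF)\to H^0(KE\otimes KF)\to H^0(KF\otimes KF)\to H^0(\Sym^2(KF))$$
are surjective. The image of $H^0(KE)$ in $H^0(KF)$ is $\ker e$. Hence $\varphi=0$, and so $e=0$. This contradicts the semistability of $E$.
\end{proof}

\section{Fibres of $\theta\circ\Phi_F$}

\noindent In this section there is no assumption on the Picard number. Let $\mc R$ be the set of line bundles $\eta$ on $C$ with $h^1(\eta)=k$. It contains $J\setminus\{0\}$, and also $\OO_C(x)$ for every $x\in C$. For $e\in V$ define
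$$\Pi_e=\{e'\in V\mid \ker\delta_\eta(e)\subset\ker\delta_\eta(e')\text{ for all }\eta\in\mc R\text{ such that }\delta_\eta(e)\text{ is surjective}\}.$$
This is a linear subspace containing $e$. The next lemma is an instance of the method of inverting a rational map through linear syzygies; compare \cite{HKS}.

\begin{lemma}\label{lem:inverse}
The set $U=\{[e]\in\PP_F\mid\Pi_e=\CC e\}$ is open. The map $\theta\circ\Phi_F$ is regular on $U$, and sends $U$ isomorphically onto an open subset of the closure $Y$ of its image.
\end{lemma}
\begin{proof}
For $\eta\in\mc R$ choose a basis of $H^1(\eta)$, and let $\ell_{\eta,1}(e),\dots,\ell_{\eta,k}(e)\in H^0(F\eta)^*$ be the rows of $\delta_\eta(e)$. By \eqref{eq:minors} and Theorem \ref{thm:system}, there is a linear map
$$q_\eta\colon H^0(\mc I_{Z_F}\otimes\mc M)\to\ww^kH^0(F\eta)^*\qquad\text{with}\quad q_\eta(\psi(e))=\ell_{\eta,1}(e)\wedge\dots\wedge\ell_{\eta,k}(e).$$
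For $y\in H^0(\mc I_{Z_F}\otimes\mc M)$, let $N(y)\subset V$ be the space of solutions $e'$ of
$$q_\eta(y)\wedge\ell_{\eta,i}(e')=0,\qquad \eta\in\mc R,\quad 1\leq i\leq k.$$
These equations are bilinear in $(y,e')$, so finitely many of them suffice. By construction $N(\psi(e))=\Pi_e$.

By semicontinuity, $N(y)\neq0$ for all $[y]\in Y$. On the open set $Y^\circ\subset Y$ where $\dim N(y)=1$, the assignment $[y]\mapsto N(y)$ is a morphism $\rho\colon Y^\circ\to\PP_F$. Since $N(0)=V$, the set $U$ consists of the $[e]$ with $\psi(e)\neq0$ and $[\psi(e)]\in Y^\circ$. So $U$ is open, and $\rho\circ\theta\circ\Phi_F$ is the identity on $U$. If $U\neq\emptyset$, then $\theta\circ\Phi_F\circ\rho$ is the identity on a dense subset of $\rho^{-1}(U)$, hence on all of it. Thus $U\simeq\rho^{-1}(U)$.
\end{proof}

\noindent We will study $\Pi_e$ on the open set
$$\Omega_F=\{[e]\in\PP_F\mid H^1(E_e(x))=0\text{ for all }x\in C\}.$$

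\begin{lemma}\label{lem:codim}
The complement of $\Omega_F$ has codimension at least $r-1$ in $\PP_F$.
\end{lemma}
\begin{proof}
If $H^1(E_e(x))\neq0$, there is a nonzero map $E_e\to K(-x)$. By \eqref{eq:quot} it is nonzero on $\OO_C$, so $e\in V_D$ for some $D\in|K(-x)|$. As $x$ varies, these divisors form a family of dimension $k$. So the complement has dimension at most $k+n(2k-1)-1=\dim\PP_F-n$.
\end{proof}

\noindent For a vector bundle $G$, the duality $\Hom(G,K)=H^1(G)^*$ gives a functorial map $t_G\colon G\to K\otimes H^1(G)$. Its rank at $x$ is $h^1(G)-h^1(G(x))$. In particular, $[e]\in\Omega_F$ if and only if $t_{E_e}$ is surjective. Let $I\subset H^0(K^2)$ be the image of $H^0(K)\otimes H^0(K)$.

\begin{lemma}\label{lem:key}
Let $[e]\in\Omega_F$. Put $E=E_e$ and $H=H^1(E)$, and let $p\colon E\to F$ be the projection. For each $e'\in\Pi_e$ there is a class
$$\varepsilon\in\Ext^1(K\otimes H,\OO_C)=(H^0(K^2)\otimes H)^*$$
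which vanishes on $I\otimes H$ and satisfies $p^*e'=t_E^*\varepsilon$. If $\varepsilon=0$, then $e'\in\CC e$.
\end{lemma}
\begin{proof}
Let $0\to\OO_C\to\widetilde E\to E\to0$ represent $p^*e'$. For each $x$ the map $\delta_{\OO_C(x)}(e)$ is surjective, and its kernel is the image of $H^0(E(x))$. Since $e'\in\Pi_e$, the coboundary $H^0(E(x))\to H^1(\OO_C(x))$ of $\widetilde E$ is zero. Hence $h^1(\widetilde E(x))=g-1$ for all $x$.

It also follows that the image of the coboundary $H^0(E)\to H^1(\OO_C)$ annihilates every $H^0(K(-x))$. These spaces span $H^0(K)$, so this coboundary is zero as well. We obtain a commutative diagram with exact rows:
$$\begin{CD}
0@>>>\OO_C@>>>\widetilde E@>>>E@>>>0\\
@. @VV{t_{\OO_C}}V @VV{t_{\widetilde E}}V @VV{t_E}V @.\\
0@>>>K\otimes H^1(\OO_C)@>>>K\otimes H^1(\widetilde E)@>>>K\otimes H@>>>0.
\end{CD}$$
The vertical maps have constant ranks $1$, $\dim H+1$ and $\dim H$. So their images form an exact sequence
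$$0\to\OO_C\to t_{\widetilde E}(\widetilde E)\to K\otimes H\to0.$$
Let $\varepsilon$ be its class. Then $p^*e'=t_E^*\varepsilon$. The push-out of $\varepsilon$ along $t_{\OO_C}$ is the bottom row, which splits. By Serre duality, this says that $\varepsilon$ vanishes on $I\otimes H$. Finally, the kernel of $p^*\colon V\to\Ext^1(E,\OO_C)$ is $\CC e$.
\end{proof}

\noindent If $C$ is not hyperelliptic, then $I=H^0(K^2)$ by Noether's theorem. On a hyperelliptic curve $I$ has codimension $g-2$. We obtain the missing equations from a point of $Z_F$.

\begin{proposition}\label{prop:hyp}
Let $C$ be hyperelliptic of genus $g\geq3$, let $r\geq3$, and let $F\in\SU(n,L)$ be general. Then $\Pi_e=\CC e$ for some $e\neq0$.
\end{proposition}
\begin{proof}
Let $\iota$ be the hyperelliptic involution and $\mathfrak h$ the line bundle of the $g^1_2$. Choose $\xi\in Z_F$, which is possible by Lemma \ref{lem:porteous}. By Lemma \ref{lem:general} we have $\xi\notin C-C$ and $0\notin Z_F$, and there is a nowhere vanishing $a\in H^0(F\xi)$. Note that $h^0(F)=k$ and $h^0(F\xi)\geq k+1$.
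\vspace{2mm}

\noindent{\bf Claim 1.} A general $\sigma\in H^0(K\xi)$ satisfies $I+\sigma\cdot H^0(K\xi^{-1})=H^0(K^2)$.
\vspace{1mm}

Since $\xi\notin C-C$, we have $h^0(\mathfrak h\xi^{-1})=0$, and so $h^0(K\xi\mathfrak h^{-1})=g-3$. As $h^0(K\xi)=g-1$, the divisor of a general $\sigma$ contains no divisor of the pencil $|\mathfrak h|$.

The divisor of a nonzero element of $I$ is a sum of divisors of $|\mathfrak h|$. So if $0\neq\sigma b\in I$ with $b\in H^0(K\xi^{-1})$, then $\operatorname{div}(b)\geq\iota(\operatorname{div}\sigma)$. Both sides have degree $2k$, so $b$ is unique up to a scalar. The sum in the claim therefore has dimension at least $(2g-1)+(g-1)-1=3g-3$. This proves Claim 1. Fix such a $\sigma$.
\vspace{2mm}

\noindent{\bf Claim 2.} There is $[e]\in\Omega_F$ such that $h^1(E_e)=1$, the map $\delta_\xi(e)$ is surjective, and $a$ lifts to a section $s\in H^0(E_e\xi)$ with $t(s)=\sigma$ for a generator $t$ of $\Hom(E_e,K)$.
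\vspace{1mm}

Let $P$ be a general effective divisor of degree $k$. Then $D=P+\iota P$ is a reduced canonical divisor on which $\sigma$ has no zeros. For a map $z\colon F\to K|_D$, let $e_z\in V$ be the pull-back along $z$ of
$$0\to\OO_C\to K\to K|_D\to0.$$
The class $e_z$ is linear in $z$, and $E_{e_z}=F\times_{K|_D}K$. The map $\delta_\eta(e_z)$ is the composition of $z$ with the coboundary $\partial_\eta\colon H^0(K\eta|_D)\to H^1(\eta)$.

We have $K(-\iota P)\simeq\OO_C(P)$. For $\eta\in\{\OO_C,\xi\}$ we also have $h^0(\eta(P))=h^0(\eta)$, since $P$ is general. So for these two $\eta$ the map $\partial_\eta$ is injective on the summand $H^0(K\eta|_P)$.

Let $F_1=F/a(\xi^{-1})$, a vector bundle of rank $n-1\geq1$. The images of $H^0(F)$ in $H^0(F_1)$ and of $H^0(F\xi)$ in $H^0(F_1\xi)$ both have dimension at least $k$. On a space of sections of dimension at least $k$, general linear forms on the fibres over $k$ general points are independent. Hence, for a general map
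$$w\colon F\to F_1\to K|_P\subset K|_D,$$
both $\delta_{\OO_C}(e_w)$ and $\delta_\xi(e_w)$ have rank $k$.

Since $a$ has no zeros, we can choose $z_0\colon F\to K|_D$ with $z_0(a)=\sigma|_D$. Put $z=z_0+\tau w$ with $\tau\in\CC$ general, and let $e=e_z$. Then $\delta_{\OO_C}(e)$ and $\delta_\xi(e)$ still have rank $k$. So $\delta_\xi(e)$ is surjective, and $h^0(E_e)=h^1(E_e)=1$.

Moreover $z(a)=\sigma|_D$, so $z$ is surjective. The projection $t\colon E_e\to K$ is then surjective too, and $[e]\in\Omega_F$. The section $s=(a,\sigma)$ has the required properties. This proves Claim 2.
\vspace{2mm}

Let $e'\in\Pi_e$. By Lemma \ref{lem:key}, $p^*e'=t^*\varepsilon$ for some $\varepsilon\in H^0(K^2)^*$ vanishing on $I$. Since $a\in\ker\delta_\xi(e)$, we have $a\in\ker\delta_\xi(e')$. Thus, for all $b\in H^0(K\xi^{-1})$,
$$0=e'(ab)=(p^*e')(sb)=\varepsilon(\sigma b).$$
By Claim 1, $\varepsilon=0$. Hence $e'\in\CC e$.
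\end{proof}

\begin{theorem}\label{thm:bir}
Let $C$ be a curve of genus $g\geq2$ and let $L\in\Pic^{r(g-1)}(C)$.
\begin{enumerate}
\item If $C$ is not hyperelliptic, $r\geq2$ and $F$ is admissible, then $\theta\circ\Phi_F$ restricts to a locally closed embedding of $\Omega_F$. The complement of $\Omega_F$ has codimension at least $r-1$.
\item If $r\geq3$ and $F\in\SU(r-1,L)$ is general, then $\theta\circ\Phi_F$ is birational onto its image.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Noether's theorem and Lemma \ref{lem:key}, we have $\Pi_e=\CC e$ for every $[e]\in\Omega_F$. The result follows from Lemmas \ref{lem:inverse} and \ref{lem:codim}.

(2) By Lemma \ref{lem:general}, $F$ is admissible. If $g=2$, apply Theorem \ref{thm:system}. If $C$ is not hyperelliptic, apply (1). In the remaining case, Proposition \ref{prop:hyp} shows that the open set $U$ of Lemma \ref{lem:inverse} is nonempty.
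\end{proof}

\begin{thebibliography}{BNR}

\bibitem[AP]{AP} D. Agostini, J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem[Bea]{Bea} A. Beauville, \emph{Vector bundles on curves and theta functions}, arXiv:math/0502179.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[Be]{Be} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992), 429--469.

\bibitem[BF]{BF} S. Brivio, F. F. Favale, \emph{Genus 2 curves and generalized theta divisors}, arXiv:1807.09102.

\bibitem[BV1]{BV1} S. Brivio, A. Verra, \emph{The theta divisor of $SU_C(2,2d)^s$ is very ample if $C$ is not hyperelliptic}, Duke Math. J. 82 (1996), 503--552.

\bibitem[BV2]{BV2} S. Brivio, A. Verra, \emph{Pl\"ucker forms and the theta map}, Amer. J. Math. 134 (2012), 1247--1273.

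\bibitem[Bu]{Bu} D. C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. 39 (1994), 1--34.

\bibitem[CH]{CH} I. Choe, G. H. Hitching, \emph{Secant varieties and Hirschowitz bound on vector bundles over a curve}, arXiv:0905.1600.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in: Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179 (1992), 149--156.

\bibitem[ENP]{ENP} L. Ein, W. Niu, J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, arXiv:2005.10906.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem[vGI]{vGI} B. van Geemen, E. Izadi, \emph{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J. Algebraic Geom. 10 (2001), 133--177.

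\bibitem[Gh]{Gh} F. Ghione, \emph{Un probl\`eme du type Brill--Noether pour les fibr\'es vectoriels}, in: Algebraic Geometry -- Open Problems, Lecture Notes in Math. 997, Springer, 1983.

\bibitem[Hi]{Hi} G. H. Hitching, \emph{Geometry of vector bundle extensions and applications to a generalised theta divisor}, Math. Scand. 112 (2013), 61--77.

\bibitem[HH]{HH} G. H. Hitching, M. Hoff, \emph{Tangent cones to generalised theta divisors and generic injectivity of the theta map}, arXiv:1610.03456.

\bibitem[HKS]{HKS} K. Hulek, S. Katz, F.-O. Schreyer, \emph{Cremona transformations and syzygies}, Math. Z. 209 (1992), 419--443.

\bibitem[LN]{LN} H. Lange, M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. 266 (1983), 55--72.

\bibitem[La]{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.

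\bibitem[Mu]{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[PP]{PP} G. Pareschi, M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003), 285--302.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\end{thebibliography}
\end{document}
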